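\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\lap}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The $p$-Laplacian combustion problem]
{The combustion free-boundary problem for the evolution $p$-Laplacian: power concave data and vanishing at a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $f_t=\lap_p f$ with the free-boundary conditions $f=0$ and $|Df|=1$, for every $p>1$. For continuous, compactly supported, $\frac{p-2}{p}$-concave initial data, with no condition on the boundary slope, we prove that there is a unique solution and that its free-boundary is smooth until the vanishing time $T$. For concave data of slope at most one, the free-boundary stays uniformly convex and shrinks to a single point. The height and the inradius are comparable to $(T-t)^{1/2}$, and the diameter is $O((T-t)^{1/4})$.
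\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$, and let $f_0\ge0$ be a function on $\R^n$ with positive set $\Om_0$. We look for a function $f\geq 0$ on $\R^n\times[0,T)$ such that
\begin{equation}\label{P}\tag{P}
\begin{cases}
f_t=\lap_p f=\divg(|Df|^{p-2}Df) &\text{in }\Om=\{f>0\},\\
f=0,\quad |Df|=1 &\text{on }\partial\Om\cap\{0<t<T\},\\
f(\cdot,0)=f_0 .
\end{cases}
\end{equation}
The sections $\Om_t=\{f(\cdot,t)>0\}$ are part of the unknown, and $\partial\Om_t$ is the free-boundary. In non-divergence form,
\[
\lap_pf=a^{ij}(Df)f_{ij},\qquad a^{ij}(\xi)=|\xi|^{p-2}\Big(\de_{ij}+(p-2)\frac{\xi_i\xi_j}{|\xi|^2}\Big),
\]
so at critical points of $f$ the equation is degenerate if $p>2$ and singular if $p<2$.

For $p=2$ this is the flame propagation problem of Caffarelli and V\'azquez \cite{CV}. In that case Petrosyan \cite{P1,P2} proved uniqueness for concave or star-shaped data, and classical solvability under a convexity assumption. Daskalopoulos and Lee \cite{DL} proved smoothness of the free-boundary up to the vanishing time for smooth log-concave data. For $p>2$, To \cite{To} obtained existence, uniqueness and smoothness when $f_0$ is concave and $|Df_0|=1$ almost everywhere on $\partial\Om_0$. We know of no such result for $p<2$, or for non-concave data when $p>2$.

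The way in which solutions vanish has been studied for $p=2$: for radial solutions \cite{GHV}, near radial ones \cite{BHL,AC}, and under a Type I bound on the Hessian by Liu, Munoz and Zhao \cite{LMZ}. The result of \cite{To} leaves open whether a concave solution disappears at a point, or on a segment or a flat disk.

Throughout the paper
\[
p'=\frac p{p-1},\qquad \al=\frac{p-2}{p},\qquad \phi(s)=\frac{s^\al}{\al}\quad(\phi(s)=\log s\text{ if }p=2).
\]
A function $f_0\ge0$ is \emph{$\al$-concave} if $\Om_0$ is convex and $\phi(f_0)$ is concave on $\Om_0$. Since $\al<1$, this is strictly weaker than concavity. For instance, $(1-|x|^2)_+^k$ is $\al$-concave whenever $k>0$ and $k\al\le1$. Our main results are the following.

\begin{theorem}\label{main1}
Let $1<p<\infty$, and let $f_0\not\equiv0$ be continuous, compactly supported and $\al$-concave. Then \eqref{P} has a solution up to a finite time $T$ with
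\[
\lim_{t\to T}\max f(\cdot,t)=0,
\]
and every solution of \eqref{P} is a restriction of this one. For $0<t<T$ the function $f(\cdot,t)$ is $\al$-concave, the free-boundary is $C^\infty$ in space and time, and $f$ is $C^\infty$ up to it.
\end{theorem}

\begin{theorem}\label{main2}
Suppose in addition that $f_0$ is concave on $\Om_0$ and $|Df_0|\le1$. Then $\Om_t$ shrinks to a single point as $t\to T$. If $r(t)$ is the inradius of $\Om_t$, there are constants $c,C>0$, depending on $n,p,f_0$, such that
\[
c\sqrt{T-t}\le\max f(\cdot,t)\le r(t)\le C\sqrt{T-t},\qquad \diam\Om_t\le C(T-t)^{1/4}.
\]
If $n\ge2$ and $t_0>0$, the principal curvatures of $\partial\Om_t$ have a positive lower bound on $t_0\le t<T$.
\end{theorem}

A concave function with slope one on the boundary has $|Df_0|\le1$, so both theorems apply to all the data of \cite{To}. For $p=2$, Theorem \ref{main1} is essentially the result of \cite{DL}, extended to rough data. To our knowledge Theorem \ref{main2} is new for every $p$. We do not claim that the exponent $1/4$ is optimal, and we do not prove that $\Om_t$ becomes round. Even for $p=2$, it is open whether a compact convex self-similar solution must be radial \cite{LMZ}.

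The exponent $\al$ comes from the Cauchy problem for $f_t=\lap_pf$ with $p>2$. There Lee \cite{Lee} proved that $\al$-concavity is preserved. Chau and Weinkove \cite{CW} gave a three-point proof and showed that smaller non-negative exponents are not preserved.

Unlike \cite{To}, we do not regularize the operator. Solutions are defined in section \ref{s-def}, constructed for a short time in section \ref{s-short}, and shown to be Lipschitz in section \ref{s-grad}. Section \ref{s-comp} contains a three-point comparison principle, which gives uniqueness and $\al$-concavity at once. Its interior part follows Korevaar \cite{Ko} and \cite{ILS,CW}. Rescaling to handle the free-boundary is a standard device, used in \cite{P1,To}.

For a concave function, $|Df|$ is automatically bounded below near the free-boundary. For an $\al$-concave function it is not. In section \ref{s-reg} we obtain this bound from the evolution, through an estimate on the speed of the level sets. Theorem \ref{main1} is proved in section \ref{s-long}.

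The last three sections prove Theorem \ref{main2}. The main difficulty is that, for $p\ne2$, the equation for $D^2f$ has terms that are singular at the maximum of $f$. We bound the least eigenvalue of $-D^2f$ from below by a barrier that vanishes near the maximum.

\section{Definition of Solution}\label{s-def}

For a continuous $f\ge0$ on $\R^n\times[0,T)$, let $K_t$ be the section at time $t$ of the closure of $\{f>0\}$. From now on $\Om=\{f>0\}\cap\{t>0\}$. We call $f$ \emph{admissible} if:
\begin{itemize}
\item the sets $\Om_t$ are non-empty, they are bounded locally uniformly in $t\in[0,T)$, and $K_0=\overline{\Om_0}$;
\item $Df$ is continuous in $\Om$;
\item near each point of $\partial\Om\cap\{0<t<T\}$, $f$ is the positive part of a continuous function whose spatial gradient is continuous and has norm one on its zero set.
\end{itemize}
A \emph{solution} is an admissible function that solves $f_t=\lap_pf$ weakly in $\Om$. A \emph{subsolution} (\emph{supersolution}) is an admissible weak subsolution (supersolution) that is smooth near every point of $\Om$ where $Df\ne0$.

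We use three standard facts, valid for all $p>1$.

\smallskip
\noindent\textbf{(A)} A continuous weak subsolution and supersolution of $u_t=\lap_pu$ that are ordered on the parabolic boundary of a bounded open set are ordered inside. In a smooth cylinder, the Dirichlet problem with continuous data has a continuous solution \cite{DiB,KL}.

\smallskip
\noindent\textbf{(B)} If $u$ is a continuous weak solution in $B_1\times(0,1]$, then $u$ and $Du$ are H\"older continuous in $B_{1/2}\times[\frac12,1]$, with bounds depending only on $n$, $p$ and $\sup|u|$ \cite{DiB,IJS,JLM}.

\smallskip
\noindent\textbf{(C)} Consider a quasilinear, uniformly parabolic equation with smooth coefficients. On each boundary component impose a Dirichlet condition or a smooth, uniformly oblique nonlinear condition. Bounds for a solution and its gradient give local bounds for all derivatives: in the interior, up to an oblique boundary for $t>0$, and in the interior up to $t=0$ if the initial data are smooth. For smooth data satisfying the compatibility conditions of the class $C^{2+\gamma,1+\gamma/2}$, there is a unique solution in that class for a short time. The time and the norm are controlled by bounds on the data, and the solution depends continuously on the data \cite{LSU}, \cite[Chapters VIII, XII, XIII]{Lieb}.

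\smallskip
By (B) and (C), a solution is smooth wherever $Df\ne0$ in $\Om$, so it is both a subsolution and a supersolution. By (A), $\max f(\cdot,t)$ is non-increasing. If $f$ is a solution, so is $\la^{-1}f(\la x,\la^2t)$.

Our barriers are the concave functions
\begin{equation}\label{barrier}
b(x,t)=\frac{\varrho}{p'}\Big(1-\Big|\frac x\varrho\Big|^{p'}\Big)_+,\qquad \varrho^2=\varrho_0^2-2\kappa t .
\end{equation}
They are admissible, with $\lap_pb=-n/\varrho$ and $-\kappa/\varrho\le b_t\le-\kappa/(p'\varrho)$ where $b>0$. So $b$ is a supersolution for $\kappa=n$ and a subsolution for $\kappa=np'$.

\section{Short-time Existence}\label{s-short}

Suppose that the level sets $\{f(\cdot,t)=z\}$ are radial graphs $|x|=R(\omega,z,t)$ over $\omega\in S^{n-1}$. Differentiating $f(R\omega,t)=z$ gives
\[
Df=\frac1{R_z}\Big(\omega-\frac{\nabla_\omega R}R\Big),\qquad x\cdot Df=\frac R{R_z},\qquad f_t=-\frac{R_t}{R_z}.
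\]
The equation for $f$ becomes a quasilinear equation for $R$. As long as $R$, $|Df|$ and $-x\cdot Df$ stay between positive constants, $R$ has bounded gradient and this equation is uniformly parabolic. The condition $|Df|=1$ becomes the oblique condition
\begin{equation}\label{oblique}
R_z+\sqrt{1+|\nabla_\omega R|^2/R^2}=0\qquad\text{on }z=0 .
\end{equation}

We call $f_0$ \emph{regular} if it is as in Theorem \ref{main1}, $\partial\Om_0$ is smooth, $f_0$ is smooth up to $\partial\Om_0$ in a neighborhood of it, and $|Df_0|=1$ on $\partial\Om_0$.

\begin{lemma}\label{short}
For regular $f_0$, problem \eqref{P} has a solution for a short time. Near the free-boundary it is $C^{2,1}$ up to $t=0$, and it is smooth up to the free-boundary for $t>0$.
\end{lemma}

\begin{proof}
Place the origin at a maximum point of $f_0$. Fix $\de>0$ so small that $f_0$ is smooth and $x\cdot Df_0<0$ on $\overline{\Om_0}\cap\{f_0\le5\de\}$. Let $U=\{f_0>\de\}$. Let $X$ be the set of continuous functions $\psi:\partial U\times[0,\tau]\to[\de/2,2\de]$ with $\psi(\cdot,0)=\de$. For $\psi\in X$, let $u$ solve $u_t=\lap_pu$ in $U\times(0,\tau]$ with initial data $f_0$ and lateral data $\psi$. Then $\de/2\le u\le\max f_0$. All estimates below are independent of $\psi$.

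Choose $C^1$ functions $B_-(s)\le s\le B_+(s)$ on $[\de,5\de]$ such that
\begin{itemize}
\item $B_\pm(s)=s$ on $[3\de/2,9\de/2]$;
\item $B_-\le0$ and $B_+\ge\max f_0$ at both endpoints;
\item $|B_\pm'|^{p-2}B_\pm'$ is Lipschitz.
\end{itemize}
Then $\lap_pB_\pm(f_0)$ is bounded. Comparison with $B_\pm(f_0)\pm Ct$ gives $|u-f_0|\le Ct$ where $3\de/2\le f_0\le9\de/2$.

For $x_0$ in a slightly smaller shell and small $s$, the solution $(u(x_0+sx,s^2t)-f_0(x_0))/s$ therefore differs from $Df_0(x_0)\cdot x$ by $O(s)$ on $B_1\times(0,1]$. By (B) and interpolation, $Du(x_0,s^2)\to Df_0(x_0)$ uniformly as $s\to0$. For small $\tau$ the equation is thus uniformly parabolic in that shell. By (C), $u$ is bounded in every $C^k$ on $\{2\de\le f_0\le4\de\}\times[0,\tau]$. In this set, $\{u=3\de\}$ is a radial graph $R^*(\omega,t)$ that is bounded in every $C^k$.

Now solve the equation for $R$ on $S^{n-1}\times[0,3\de]$, with the initial value given by $f_0$, condition \eqref{oblique}, and $R=R^*$ on $z=3\de$. These data are compatible, because $|Df_0|=1$ on $\partial\Om_0$ and $u$ solves the equation. By (C), for small $\tau$ there is a solution with a uniform $C^{2+\gamma,1+\gamma/2}$ bound. It defines a function $v(x,t)$ on a region containing $\partial U\times[0,\tau]$.

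For small $\tau$, the map $\psi\mapsto v|_{\partial U\times[0,\tau]}$ sends $X$ into a compact subset of $X$. It is continuous by (A) and (C), so Schauder's theorem gives a fixed point. For this $\psi$, the functions $u$ and $v$ agree on the parabolic boundary of the region between $\partial U$ and the graph of $R^*$, hence inside it. Together they form the required solution. Its smoothness follows from (C).
\end{proof}

\section{Gradient Estimate}\label{s-grad}

We use the two-point method, as in \cite{AnC}.

\begin{lemma}\label{gradient}
Let $f$ be a solution and $M=\max f_0$. Then
\[
|Df(\cdot,t)|\le 2A(t),\qquad A(t)=1+\Big(\frac{M^2}{(p-1)t}\Big)^{1/p}.
\]
If $|Df_0|\le1$, then $|Df|\le1$.
\end{lemma}

\begin{proof}
Let $\zeta(r)=2r-r^2/2$ for $r\le1$ and $\zeta(r)=r+1/2$ for $r\ge1$. For the first claim put $\omega(s,t)=M\zeta(A(t)s/M)$. For the second put $\omega=Ls$ with any $L>1$. It suffices to show that, for every $\de>0$ and $t_1<T$,
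\[
\Phi=f(x,t)-f(y,t)-\omega(|x-y|,t)-\de t\le0\qquad\text{for }0<t\le t_1 .
\]
In both cases $\limsup_{t\to0}\sup_{x,y}\Phi\le0$. So if the inequality fails, $\Phi$ has a positive maximum at some $t>0$. There $x\neq y$, $f(x,t)>0$ and $\omega<M$.

Since $\omega_s>1$, we also have $f(y,t)>0$. Otherwise, moving $y$ towards $x$ would increase $\Phi$, by the free-boundary condition. Hence $Df(x,t)=Df(y,t)=\omega_se$ with $e=(x-y)/|x-y|$, and $f$ is smooth near both points. Move $x$ and $y$ together in the directions orthogonal to $e$, and oppositely along $e$. This gives
\[
\omega_t+\de\le f_t(x,t)-f_t(y,t)\le4(p-1)\omega_s^{p-2}\omega_{ss}.
\]
This is false for $\omega=Ls$. In the first case, $\omega<M$ gives $As/M<1$. So the right side is at most $-2(p-1)A^p/M\le-2M/t$, while $\omega_t\ge-M|A'|/A\ge-M/(pt)$. This is again a contradiction.
\end{proof}

\section{Comparison Principle and Uniqueness}\label{s-comp}

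Fix $\te\in(0,1)$. Write $\te_0=1-\te$, $\te_1=\te$, $x_\te=\te_0x_0+\te_1x_1$ and
\[
\MM(s_0,s_1)=\phi^{-1}\big(\te_0\phi(s_0)+\te_1\phi(s_1)\big),
\]
extended by continuity to $s_0,s_1\ge0$.

\begin{lemma}\label{three}
Let $f^0,f^1$ be subsolutions and $g$ a supersolution on $[0,T)$, with $g(\cdot,0)$ $\al$-concave. If
\begin{equation}\label{3pt}
\MM\big(f^0(x_0,t),f^1(x_1,t)\big)\le g(x_\te,t)\qquad\text{for all }x_0\in\Om^0_t,\ x_1\in\Om^1_t
\end{equation}
holds at $t=0$, then it holds for all $t<T$. If $|Dg|\le1$, the same is true with the arithmetic mean $\te_0s_0+\te_1s_1$ in place of $\MM$.
\end{lemma}

\begin{proof}
Place the origin at a maximum point of $g(\cdot,0)$, and for $\la>1$ let $G(x,t)=g(x/\la,t/\la^p)$. This is a weak supersolution in its positive set, with slope $1/\la$ on its free-boundary. At $t=0$ we have $G\ge g$, and $G>0$ on $\te_0K^0_0+\te_1K^1_0$. It suffices to prove \eqref{3pt} with $G$ in place of $g$, and then let $\la\to1$.

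Let $t_1>0$ be the first time at which $G(\cdot,t)$ vanishes somewhere on $\te_0K^0_t+\te_1K^1_t$. If there is no such time, let $t_1=T$.

\smallskip
\emph{Step 1: the inequality holds for $t<t_1$.} Suppose that it fails at some $t_2<t_1$. Fix $q>\max(2,p')$ and a small $\de>0$, and maximize
\[
\Phi=\MM\big(f^0(x_0,t),f^1(x_1,t)\big)-G(y,t)-k|x_\te-y|^q-\de t
\]
over $x_i\in K^i_t$, $y\in\R^n$ and $0\le t\le t_2$. The maximum has a positive lower bound independent of $k$. For large $k$ it is therefore attained at a time $t_*>0$, with $y$ so close to $x_\te$ that $G(y,t_*)>0$.

Both values $f^i(x_i,t_*)$ are positive. For $\al\le0$ this follows from $\MM>0$. Suppose $\al>0$ and $f^0(x_0,t_*)=0$. Then $f^1(x_1,t_*)>0$, and moving $x_0$ inward by $s$ increases $\MM$ by at least $cs^\al$, while the other terms change by $O(s)$. For the arithmetic mean, move $x_0$ inward by $s$, and $y$ by $\te_0s$ in the same direction. This increases $\Phi$, because $|DG|\le1/\la$. The same arguments apply to $x_1$.

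\emph{Suppose $y\ne x_\te$.} Then $DG(y,t_*)\ne0$. The function
\[
\psi(x,t)=G(x+y-x_\te,t)+\de t+\text{const}
\]
is smooth near $(x_\te,t_*)$ and satisfies $\psi_t\ge\lap_p\psi+\de$. For the right constant, $W=\phi(\psi)$ and $w^i=\phi(f^i)$ satisfy
\[
\te_0w^0(x_0',t)+\te_1w^1(x_1',t)\le W(x_\te',t)
\]
for $x_i'$ near $x_i$ and $t\le t_*$ near $t_*$, with equality at the maximum point. So $Dw^0=Dw^1=DW=:\xi\ne0$ there, and all three functions are smooth nearby.

For positive $u$, the substitution $w=\phi(u)$ turns $u_t=\lap_pu$ into
\begin{equation}\label{w}
w_t=\sigma^2\lap_pw+c_p\,\sigma|Dw|^p,\qquad \sigma=u^\al,\quad c_p=2/p',
\end{equation}
and it preserves the corresponding inequalities. For the arithmetic mean, read $\phi(s)=s$, $\sigma=1$ and $c_p=0$. In all cases $\sigma$ is an affine function of $w$. So the values of $\sigma$ for $f^0$, $f^1$ and $\psi$ satisfy $\te_0\sigma_0+\te_1\sigma_1=\bar\sigma$. The variations $x_i'=x_i+s\sigma_ie$, with $e\in\R^n$, give $\sum\te_i\sigma_i^2D^2w^i\le\bar\sigma^2D^2W$. Hence
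\[
W_t\le\sum\te_iw^i_t\le\bar\sigma^2a^{jl}(\xi)W_{jl}+c_p\,\bar\sigma|\xi|^p .
\]
This says $\psi_t\le\lap_p\psi$, a contradiction.

\emph{Suppose $y=x_\te$.} Let $(u,z)$ be any of the pairs $(f^0,x_0)$, $(f^1,x_1)$, $(-G,y)$. Then $u$ is a weak subsolution near $(z,t_*)$. By maximality, $u(x,t_*)\le u(z,t_*)+C_0|x-z|^q$ near $z$.

Given $C_1>C_0$ and $\eta>0$, the function
\[
V=u(z,t_*)+C_1|x-z|^q+\eta(t-t_*)
\]
is a supersolution in $B_r(z)$ for small $r$, because $q>p'$. For small $\tau$ we have $u<V$ on $\partial B_r(z)\times[t_*-\tau,t_*]$. Since $u=V$ at $(z,t_*)$, fact (A) shows that $u<V$ cannot also hold on the bottom of this cylinder. So there is $z^\tau\in\overline{B_r}(z)$ with
\[
u(z^\tau,t_*-\tau)\ge u(z,t_*)+C_1|z^\tau-z|^q-\eta\tau .
\]
Near the point considered, the partial derivatives of $\MM$ lie between positive constants. Therefore
\[
\Phi(x_0^\tau,x_1^\tau,y^\tau,t_*-\tau)-\max\Phi\ge(\de-C\eta)\tau+(cC_1-3^qk)\sum|z^\tau-z|^q,
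\]
where the sum is over the three pairs. This is positive for large $C_1$ and small $\eta$, a contradiction.

\smallskip
\emph{Step 2: $t_1=T$.} Otherwise there are $x_i\in K^i_{t_1}$ with $G(x_\te,t_1)=0$. By Step 1 and continuity, the inequality holds at time $t_1$. By admissibility there are points $x_i^s$ with $|x_i^s-x_i|\le s$ and $f^i(x_i^s,t_1)\ge s-o(s)$. Hence $G(x_\te^s,t_1)\ge s-o(s)$. But $|x_\te^s-x_\te|\le s$, so the free-boundary condition for $G$ gives $G(x_\te^s,t_1)\le s/\la+o(s)$. This is impossible.
\end{proof}

\begin{corollary}\label{comparison}
Let $f$ be a subsolution and $g$ a supersolution, with $\al$-concave initial data $f_0\le g_0$. Then $f\le g$ as long as both exist. A solution with $\al$-concave initial data is unique, and it is $\al$-concave at all times.
\end{corollary}

\begin{proof}
Apply Lemma \ref{three} with $f^0=f^1=f$. Taking $x_0=x_1$ gives the comparison, and hence uniqueness. Taking $g=f$ gives the $\al$-concavity.
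\end{proof}

\section{Regularity near the Free-Boundary}\label{s-reg}

The next lemma uses an inner ball to bound the speed of the level sets. This idea goes back to Tso \cite{Tso} for curvature flows.

\begin{lemma}\label{nondeg}
Let $f$ be a solution on $[0,T)$ with $\al$-concave initial data. Suppose that $f_0\ge m>0$ on $B_r$, $f_0\le M$, and $\Om_t\subset B_{R_0}$ for all $t$. There are $\tau,r_*,m_*>0$ depending only on $n,p,m,r$, and $C$ depending also on $R_0,M$, such that for $0<t<\min(\tau,T)$
\[
f\ge m_*\ \text{ on }B_{r_*},\qquad |Df|^{p-1}\ge1-\frac{Cf}{t}\ \text{ in }\{0<f<m_*\}.
\]
\end{lemma}

\begin{proof}
Let $b$ be the subsolution \eqref{barrier} with $\varrho_0=\min(r/4,m/2)$, and let $\tau$ be half of its life span. Then $f\ge b$, and $b\ge m_*$ on $B_{r_*}\times[0,\tau]$ for suitable $m_*,r_*$. By $\al$-concavity, $Df\neq0$ in $\{0<f<m_*\}$, so $f$ is smooth there.

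Choose $0<\kappa\le r/(4R_0)$ with $\kappa(\phi(M)-\phi(m))\le\frac12(\phi(m)-\phi(m/2))$. Then choose $\Lambda\ge4R_0/r$ so large that
\begin{equation}\label{Lambda}
s^\al/\Lambda\le\kappa\big(\phi(m)-\phi(s)\big)+\phi(m)-\phi(m/2)\qquad\text{for }0<s\le M .
\end{equation}
This is possible because the right side has a positive lower bound and, if $\al<0$, grows like $\kappa s^\al/|\al|$ as $s\to0$.

For small $\de>0$ put $\la=1-\de$, $\te=\Lambda\de$ and $\te'=(1+\kappa)\te$. For $x\in\Om_0$ and $x_1\in B_{r/4}$, write
\[
y:=(1-\te)\frac x\la+\te x_1=(1-\te')x+\te'x_2 .
\]
Then $\te'x_2=(\kappa\te+\de(1-\te)/\la)x+\te x_1$, so $|x_2|\le(\kappa+1/\Lambda)R_0+r/4<r$. Let $s=f_0(x)$. By $\al$-concavity, \eqref{Lambda}, and the inequality $\phi(s/\la)\le\phi(s)+\de s^\al/\la$,
\begin{align*}
\phi(f_0(y))&\ge(1-\te')\phi(s)+\te'\phi(m)\\
&\ge(1-\te)\phi(s)+\de s^\al+\te\phi(m/2)\ge(1-\te)\phi(s/\la)+\te\phi(m/2).
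\end{align*}
Since $b\le m/2$, this gives \eqref{3pt} at $t=0$ for $f^0=\la^{-1}f(\la x,\la^2t)$, $f^1=b$ and $g=f$. Lemma \ref{three}, with $x_1=0$, yields
\[
\phi\Big(f\big((1-\te)x/\la,t\big)\Big)\ge(1-\te)\,\phi\Big(\frac{f(x,\la^2t)}\la\Big)+\te\,\phi(m_*)\qquad\text{for }x\in\Om_{\la^2t}.
\]
Both sides agree at $\de=0$. We differentiate there, at a point where $0<f<m_*$:
\[
(1-\Lambda)\,x\cdot Df\ge f-2tf_t+\Lambda\frac{\phi(m_*)-\phi(f)}{\phi'(f)}\ge-2tf_t .
\]
Hence $f_t\ge-C|Df|/t$, with $C=\Lambda R_0/2$.

Let $\nu=Df/|Df|$. The level sets are convex, so $f_t\le(p-1)|Df|^{p-2}f_{\nu\nu}$. Along a gradient line of $f(\cdot,t)$, parametrized by the height $z=f$, we get
\[
\frac d{dz}|Df|^{p-1}=(p-1)|Df|^{p-3}f_{\nu\nu}\ge-\frac Ct .
\]
As $z\to0$ the line approaches the free-boundary, where $|Df|=1$. Integration completes the proof.
\end{proof}

\begin{corollary}\label{regularity}
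Assume in addition that $f$ is smooth up to the free-boundary for $t>0$, and let $0<\tau'<\tau$. There is $z_0>0$ such that, for $\tau'\le t<\min(\tau,T)$, the level sets with $0\le z\le z_0$ are radial graphs $R(\omega,z,t)$. The number $z_0$, and bounds for $1/R$, $1/|R_z|$ and every derivative of $R$, depend only on $n,p,m,r,R_0,M,\tau'$ and the order of the derivative.
\end{corollary}

\begin{proof}
By Lemmas \ref{gradient} and \ref{nondeg}, for small $z_0$ we have $1/2\le|Df|\le C$ in $\{0<f\le2z_0\}\cap\{\tau'/2\le t<\min(\tau,T)\}$. The level sets there are convex and enclose $B_{r_*}$, so $-x\cdot Df\ge r_*/2$. Now apply (C) to the equation for $R$ with condition \eqref{oblique}.
\end{proof}

\section{Long-Time Existence}\label{s-long}

\begin{lemma}\label{long}
Theorem \ref{main1} holds for regular $f_0$. If $L\ge1$ is a Lipschitz constant of $f(\cdot,t)$, then
\begin{equation}\label{height}
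\max f(\cdot,t)\le2L\sqrt{2np'(T-t)} .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{short} and Corollary \ref{comparison}, there is a maximal interval $[0,T)$ on which a solution exists that is smooth up to the free-boundary for $t>0$. Comparison with a large supersolution \eqref{barrier} shows that $T<\infty$ and that the sets $\Om_t$ are uniformly bounded.

Suppose that $\max f(\cdot,t)\ge2m>0$ for all $t<T$. By Lemma \ref{gradient}, for each $t_0\ge T/2$ we have $f(\cdot,t_0)\ge m$ on a ball whose radius $r$ is independent of $t_0$. Apply Corollary \ref{regularity} from a time $t_0>T-\tau$, and use (B) in the interior. It follows that $f(\cdot,t)$ converges as $t\to T$, smoothly near the free-boundary, to a regular function. Lemma \ref{short} continues the solution past $T$, and the continuation is smooth across $t=T$ near the free-boundary by (C). This contradicts maximality. So $\max f(\cdot,t)\to0$.

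Finally, let $h=\max f(\cdot,t)$. A translate of the subsolution \eqref{barrier} with $\varrho_0=h/(2L)$ lies below $f(\cdot,t)$. Hence $T-t\ge\varrho_0^2/(2np')$, which is \eqref{height}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Place the origin at a maximum point of $f_0$. Exhaust $\Om_0$ by smooth convex domains $U_k\Subset\Om_0$, and let $d_k=\dist(\cdot,\partial U_k)$. Let $\phi_k=\phi$ on $(0,1/k]$, continued beyond $1/k$ by its tangent line. Define $f_0^k=0$ outside $U_k$, and
\[
\phi(f_0^k)=\min\{\phi(f_0),\phi_k(d_k)\}\qquad\text{in }U_k .
\]
The function $f_0^k$ is $\al$-concave and equals $d_k$ near $\partial U_k$, so it is regular. Also $\phi_k(d)\to\infty$ for each $d>0$. Hence, on any compact subset of $\Om_0$, we have $f_0^k=f_0$ for large $k$. For each $\la>1$, it follows that
\[
\la^{-1}f_0(\la x)\le f_0^k(x)\le f_0(x)\qquad\text{for }k\ge k(\la).
\]
Let $f^k$ be the solutions given by Lemma \ref{long}, extended by zero after their vanishing times $T_k$. For $j,k\ge k(\la)$, Corollary \ref{comparison} gives $T_j\le\la^2T_k$ and
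\begin{equation}\label{sandwich}
\la^{-1}f^j(\la x,\la^2t)\le f^k(x,t)\le\la f^j(x/\la,t/\la^2).
\end{equation}
So $T_k\to T\in(0,\infty)$, and the supports are uniformly bounded. Moreover, for each $t<T$, $\max f^k(\cdot,t)$ is bounded below for large $k$.

As in Lemma \ref{long}, we can now apply Lemma \ref{gradient}, Corollary \ref{regularity} and (B) near any time in $(0,T)$, uniformly in $k$. A subsequence of $f^k$ converges locally uniformly for $0<t<T$ to a function $f$. The convergence holds in $C^1$ in space in the interior, and the radial graphs converge smoothly near the free-boundary. So $f$ solves the equation, is smooth up to a smooth free-boundary, and has $|Df|=1$ there.

In \eqref{sandwich}, let $k\to\infty$, then $t\to0$, and finally $\la\to1$. This shows that $f$ is continuous up to $t=0$, with initial value $f_0$, and that $K_0=\overline{\Om_0}$. By \eqref{height} and Lemma \ref{gradient}, $\max f(\cdot,t)\to0$ as $t\to T$. Uniqueness and $\al$-concavity follow from Corollary \ref{comparison}. No solution can exist beyond $T$, since its section at time $T$ would be empty.
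\end{proof}

\section{Convexity}\label{s-convex}

From now on $f_0$ is concave on $\Om_0$ and $|Df_0|\le1$. Thus $|Df|\le1$, by Lemma \ref{gradient}. The constants $c,C$ depend only on $n$ and $p$ unless stated otherwise. Concavity in $(x,\sqrt t)$ is a familiar property for problems on fixed domains; see \cite{ILS}.

\begin{lemma}\label{spacetime}
The function $f(x,s^2)$ is jointly concave in $(x,s)$ on its positive set, which is convex. Moreover $f$ is non-increasing in $t$.
\end{lemma}

\begin{proof}
Let $s_0,s_1\in(0,\sqrt T)$, $\la_i=1/s_i$ and $\la=\te_0\la_0+\te_1\la_1$. Put $f^i=\la_if(x/\la_i,t/\la_i^2)$ and $g=\la f(x/\la,t/\la^2)$. Since $f_0$ is concave, \eqref{3pt} holds for the arithmetic mean at $t=0$. At $t=1$, Lemma \ref{three} gives
\[
\sum\vartheta_if(y_i,s_i^2)\le f\Big(\sum\vartheta_iy_i,\big(\sum\vartheta_is_i\big)^2\Big),\qquad\vartheta_i=\te_i\la_i/\la,\quad y_i\in\Om_{s_i^2}.
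\]
The weight $\vartheta_1$ takes every value in $(0,1)$, which proves the concavity. Finally, $f_t=\lap_pf\le0$ weakly in $\Om$, because $f(\cdot,t)$ is concave.
\end{proof}

Where $Df\ne0$ we write
\[
\rho=|Df|,\qquad\nu=Df/\rho,\qquad N=-D^2f\ge0,\qquad S=-f_t=a^{ij}N_{ij},
\]
and we let $\mu$ be the least eigenvalue of $N$. With $|N|$ the Euclidean norm,
\begin{equation}\label{SN}
cS\le\rho^{p-2}|N|\le CS .
\end{equation}
Subscripts on $a^{ij}$ denote derivatives in $\xi$. The linearized operator is
\[
\LL=\partial_t-a^{ij}\partial_{ij}-a^{ij}_kf_{ij}\partial_k .
\]
We have $\LL f_k=0$ and, by homogeneity, $a^{ij}_kf_k=(p-2)a^{ij}$. Consequently
\begin{equation}\label{Lid}
\LL f=(p-2)S,\qquad\LL(x\cdot Df)=pS,\qquad\LL\rho=-\frac1\rho\sum_{k<n}a(Ne_k,Ne_k),
\end{equation}
where $e_1,\dots,e_{n-1}$ is an orthonormal basis of $\nu^\perp$.

In part (i) below, the use of a varying test vector follows Andrews \cite{An}. The tangential case of part (ii) extends a computation in \cite{To}.

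\begin{lemma}\label{eigen}
\textup{(i)} Let $(x_0,t_0)\in\Om$ with $Df(x_0,t_0)\neq0$. Suppose that $\psi\in C^{2,1}$ and $\psi\le\mu$ near this point for $t\le t_0$, with equality at the point. Then, at $(x_0,t_0)$,
\[
\LL\psi\ge-C\mu\rho^{p-3}|D\psi|-C\mu^2\rho^{-2}S .
\]
\textup{(ii)} At a free-boundary point, $N\nu=\beta\nu$ for some $\beta\geq0$. There is a unit vector $e$ with $Ne=\mu e$ and
\[
\partial_\nu N_{ee}\le(C_0\mu-\beta)\mu,\qquad C_0=C_0(n,p).
\]
\end{lemma}

\begin{proof}
(i) Let $e$ be a unit vector with $Ne=\mu e$ at the point, and let $B=\partial_eN$. Differentiating the equation twice in the direction $e$ gives, at the point,
\[
\LL N_{ee}=-2\mu\,a_e^{ij}B_{ij}+\mu^2a_{ee}^{ij}N_{ij}.
\]
For any matrix $\Gamma$, put $E(x)=e+\Gamma(x-x_0)$. The function $(N-\psi I)(E,E)$ is non-negative for $t\le t_0$ and vanishes at the point. So $\LL$ of it is non-positive there. Since $\partial_iN_{ek}=B_{ik}$, this reads
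\[
\LL\psi\ge\LL N_{ee}-4(B_{ik}-\psi_ie_k)(\Gamma a)_{ki}-2a^{ij}(N-\mu I)_{kl}\Gamma_{ki}\Gamma_{lj}.
\]
Choose $\Gamma=-\frac\mu2a_ea^{-1}$. Then the terms containing $B$ cancel. The remaining terms are estimated using $|a_e|\le C\rho^{p-3}$, $|a_{ee}|\le C\rho^{p-4}$, $|\Gamma|\le C\mu/\rho$ and \eqref{SN}.

(ii) Differentiating $|Df|^2=1$ along $\partial\Om_t$ shows that $\nu$ is an eigenvector of $N$. The other eigenvalues are the principal curvatures $\kappa_i$. Differentiating twice along a geodesic with unit tangent $e$ gives
\begin{equation}\label{tangential}
\partial_\nu N_{ee}=|Ne|^2-\beta N_{ee}.
\end{equation}
This proves the claim if $\mu$ has a tangential eigenvector.

Otherwise $\mu=\beta$, and we take $e=\nu$. The free-boundary moves inward with speed $S=(p-1)\beta+\sum\kappa_i$. Differentiating $|Df|^2=1$ along this motion gives $f_{\nu t}=\beta S$. On the other hand, the equation and \eqref{tangential} give
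\[
f_{\nu t}=-(p-1)\partial_\nu N_{\nu\nu}-\sum(\kappa_i^2-\beta\kappa_i)+(p-2)\beta S .
\]
Therefore
\[
(p-1)\partial_\nu N_{\nu\nu}=(p-1)(p-3)\beta^2+\sum\big((p-2)\beta\kappa_i-\kappa_i^2\big)\le C\beta^2,
\]
which proves the claim.
\end{proof}

\begin{lemma}\label{strict}
For $0<t<T$ we have $\mu>0$ on $\overline{\Om_t}\setminus\{Df=0\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{eigen}(i), $\mu$ is locally a viscosity supersolution of
\[
\mu_t-a^{ij}\mu_{ij}+C'|D\mu|+C'\mu\ge0
\]
where $Df\neq0$. The constant $C'$ is locally bounded, up to the free-boundary. The strong maximum principle and Hopf's lemma apply, since their proofs use only smooth barriers.

For $0<|\xi|<1$, the maximum of $f-\xi\cdot x$ over $\overline{\Om_t}$ is interior, so $Df(\cdot,t)$ takes the value $\xi$. By Sard's theorem, $\det N\ne0$ somewhere in $\Om_t\setminus\{Df=0\}$. For $n\ge2$ this set is connected, because $\{Df=0\}$ is compact and convex. For $n=1$ the argument applies to each of its two components. The strong maximum principle now gives $\mu>0$ in the interior.

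If $\mu=0$ at a free-boundary point, Hopf's lemma gives $\partial_\nu N_{ee}>0$ for the vector $e$ of Lemma \ref{eigen}(ii). This contradicts that lemma.
\end{proof}

In particular $S>0$ on the free-boundary, so $\overline{\Om_{t'}}\subset\Om_t$ for $t'>t$. We place the origin at a point of $\bigcap_{t<T}\Om_t$, and from now on we write $\tau=T-t$.

\begin{lemma}\label{speed}
For $t\ge T/2$ we have $S\le2(f-x\cdot Df)/\tau$. There is $S_0>0$, depending on $f_0$, such that $S\ge S_0$ for all $t$ close to $T$.
\end{lemma}

\begin{proof}
By Lemma \ref{spacetime}, for $y\in\Om_{s^2}$,
\[
f(y,s^2)\le f+Df\cdot(y-x)-2\sqrt t\,(s-\sqrt t)S,
\]
where the right side is evaluated at $(x,t)$. Taking $y=0$ and $s\to\sqrt T$ gives the first bound. Taking $y=x$ and $s=0$ gives $2tS\ge f_0(x)-f(x,t)$. The second bound follows, because $f_0$ has a positive minimum on $\overline{\Om_{T/2}}$ and $\max f(\cdot,t)\to0$.
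\end{proof}

\section{Rate of Vanishing}\label{s-rate}

Let $h(t)=\max f(\cdot,t)$, and let $r(t)$ be the inradius of $\Om_t$. The main point is to exclude a wide, flat solution with $h\ll r$.

\begin{lemma}\label{rate}
We have $h\le r$ and $hr\le n(n+1)\tau$. Moreover $\inf_{t<T}h^2/\tau>0$.
\end{lemma}

\begin{proof}
The first inequality follows from $|Df|\le1$. By the divergence theorem, $\frac d{dt}\int f\,dx=-|\partial\Om_t|$. The perimeter of nested convex sets is monotone, so
\[
\tau|\partial\Om_t|\ge\int f\,dx\ge\frac{h|\Om_t|}{n+1}\ge\frac{hr|\partial\Om_t|}{n(n+1)} .
\]
This is the second inequality.

Let $Q=h^2/\tau$, fix $t\ge T/2$, and put $h_0=f(0,t)$ and $r_0=\dist(0,\partial\Om_t)$. We first show that there are $Q_0,c_1\in(0,1)$, depending only on $n,p$, such that
\begin{equation}\label{central}
Q(t)\le Q_0\quad\Longrightarrow\quad\tau\le Cr_0h_0\ \text{ and }\ h_0\ge c_1h .
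\end{equation}
For a unit vector $e$, let $g(s)=f(se,t)$, and let $F(s)$ be the value of $|Df|^{p-2}Df$ at $(se,t)$. Where $F\ne0$, \eqref{SN} and Lemma \ref{speed} give $|F'|\le C(g-sg')/\tau$. Since $F$ is continuous,
\begin{equation}\label{line}
|F(s_1)-F(0)|\le\frac C\tau\int_0^{s_1}(g-sg')\,ds .
\end{equation}

Suppose that $|Df(0,t)|>1/2$. Take $e$ in the direction of $Df(0,t)$, and let $s_1$ be the first point where $g'=1/4$. Then $s_1\le4h$, and $g-sg'\le h$ on $[0,s_1]$. The gradients at the two ends differ by at least $1/4$, so the left side of \eqref{line} is at least $c$. Hence $Q\ge c$.

So if $Q_0$ is small and $Q\le Q_0$, then $|Df(0,t)|\le1/2$. Take $e$ pointing to a nearest boundary point, and $s_1=r_0$. By concavity, $f(\cdot,t)\le2h_0$ on $B_{r_0}$. Now \eqref{line} gives
\[
1-2^{1-p}\le\frac{2C}\tau\int_0^{r_0}g\,ds\le\frac{4Cr_0h_0}\tau .
\]
Together with $hr_0\le n(n+1)\tau$, this proves \eqref{central}.

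Let $K=16/c_1^2$ and $t'=T-\tau/K$. Apply Lemma \ref{spacetime} on segments ending at $(0,\sqrt T)$. This gives
\[
f(\vartheta x,t')\ge\vartheta f(x,t),\qquad\vartheta=\frac{\sqrt T-\sqrt{t'}}{\sqrt T-\sqrt t}\ge\frac1{2K}.
\]
Thus $Q(t')\ge Q(t)/(4K)$. Also $B_{r'}\subset\Om_{t'}$, where $r'=r_0/(2K)$, and $f(\cdot,t)\ge h_0/2$ on $B_{r'}$ by concavity. By (A), on $B_{r'}\times[t,t']$ the function $f(x,s)$ lies above the exact solution
\[
\frac{h_0}2\Big(1-\Big|\frac x{r'}\Big|^{p'}\Big)-n\Big(\frac{p'h_0}2\Big)^{p-1}\frac{s-t}{(r')^p}.
\]
If $Q(t)\le Q_0$, then \eqref{central} gives $\tau\le Cr_0h_0$, and hence $h_0/r_0\le CQ(t)$. Therefore
\[
h(t')\ge h_0\Big(\frac12-CK^pQ(t)^{p-1}\Big).
\]
So there is $Q_1\in(0,Q_0]$ such that $Q(t)\le Q_1$ implies $h(t')\ge c_1h(t)/4$, that is, $Q(t')\ge Q(t)$.

In all cases, $Q(t')\ge\min\{Q(t),Q_1/(4K)\}$. We iterate this, starting from the compact interval $[T/2,T-T/(2K)]$, and obtain $\inf Q>0$.
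\end{proof}

\section{Vanishing at a Point}\label{s-point}

Let $d(t)=\diam\Om_t$, so that $|x|\le d(t)$ in $\Om_t$. Put
\[
\ell(t)=4d(t)+\tau^\gamma,\qquad\gamma=\frac{p-1}{4(p+1)} .
\]
The function $\ell$ is continuous and decreasing.

\begin{lemma}\label{curvature}
There is $C_1=C_1(n,p)$ with the following property. For every sufficiently small $\sigma>0$ there are $t_1<T$ and $\ep_1>0$ such that, for $t_1\le t<T$,
\[
\mu\ge\frac{\ep(t)}2\ \text{ on }\partial\Om_t,\qquad\ep(t)=\ep_1\exp\Big(-C_1\sigma\int_{t_1}^t\frac{\ell(s)}{T-s}\,ds\Big).
\]
\end{lemma}

\begin{proof}
Take $\sigma\le S_0$ with $\sigma\ell(T/2)\le1/2$. Take $t_1\ge T/2$ such that $S\ge S_0$ for $t\geq t_1$; it will be increased below. Define
\[
v=\frac f2-x\cdot Df,\qquad\eta=\frac{\sigma v}\rho,\qquad\Psi=\rho(1-\eta)^2,\qquad\psi=\ep(t)\Psi
\]
on the set
\[
\Sigma=\{(x,t):t_1\le t<T,\ x\in\overline{\Om_t},\ \rho\ge\sigma v\}.
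\]
This set contains no critical point of $f$, since $v=f/2>0$ at such points. On $\Sigma$ we have $-1/8\le-\sigma d\le\eta\le1$. On the free-boundary, $0\le\eta\le1/8$. So it suffices to prove that $\mu>\psi$ on $\Sigma$.

By Lemma \ref{strict} and compactness, this holds at $t_1$ if $\ep_1$ is small. We also require $\ep_1\le\sigma$ and $C_0\ep_1<\sigma$. If the claim is false, there is a first time and a point of $\Sigma$ at which $\mu=\psi$. There $\mu>0$, so $\eta<1$. We will use
\begin{equation}\label{Deta}
D\rho=-N\nu,\qquad Dv=Nx-\tfrac12\rho\nu,\qquad\rho D\eta=\eta N\nu+\sigma Nx-\tfrac12\sigma\rho\nu .
\end{equation}

\emph{The point is not on the free-boundary.} On the free-boundary, $\rho=1$, $\eta=-\sigma x\cdot\nu$ and $N\nu=\beta\nu$. So \eqref{Deta} gives $\partial_\nu\eta=-\sigma/2$, and
\[
\partial_\nu\psi=\Big(-\beta+\frac\sigma{1-\eta}\Big)\psi\ge(\sigma-\beta)\mu .
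\]
Let $e$ be as in Lemma \ref{eigen}(ii). The function $N_{ee}-\psi$ is non-negative and vanishes at the point, so $\partial_\nu N_{ee}\ge\partial_\nu\psi$. Hence $\sigma\le C_0\mu\le C_0\ep_1$, a contradiction.

\emph{The inequality at an interior point.} By \eqref{Lid}, $\LL v=-\frac{p+2}2S$. Writing $\Psi=\rho-2\sigma v+\sigma^2v^2/\rho$, we compute
\[
\LL\Psi=(p+2)\sigma(1-\eta)S-\mathcal G,
\]
where
\[
\mathcal G=\frac{1-\eta^2}\rho\sum_{k<n}a(Ne_k,Ne_k)+2\rho\,a(D\eta,D\eta)\ge0 .
\]
By \eqref{Deta}, $|D\psi|\le C\ep(|N|+\sigma\rho)$. Since $\sigma\rho^{p-1}\le S$, \eqref{SN} gives $\rho^{p-2}|D\psi|\le C\ep S$. Also $\mu/\rho=\ep(1-\eta)^2$ and $\ep\le\sigma$. So Lemma \ref{eigen}(i) yields $\LL\psi\ge-C\ep\sigma(1-\eta)S$. Dividing by $\ep$, we obtain
\begin{equation}\label{key}
\frac{C_1\sigma\ell}\tau\,\Psi+\mathcal G\le C_2\,\sigma(1-\eta)S,
\end{equation}
where $C_2$ depends only on $n$ and $p$. We fix $C_1=13C_2$ and distinguish two cases.

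\emph{Case $\eta\le\sigma\ell$.} Here $f-x\cdot Df=2v+x\cdot Df\le3\ell\rho$, so $S\le6\ell\rho/\tau$ by Lemma \ref{speed}. Since $\eta\le1/2$, we have $(1-\eta)\rho\le2\Psi$. The right side of \eqref{key} is then at most $12C_2\sigma\ell\Psi/\tau$, a contradiction.

\emph{Case $\eta>\sigma\ell$.} Here $f/2>(\ell-d)\rho\geq\ell\rho/2$. By Lemma \ref{rate}, $\rho\le h/\ell\le C\tau^{1/2-\gamma}$. Hence
\begin{equation}\label{small}
\frac{\sigma\rho^{p-1}}{\eta^2S}\le\frac{C\tau^{(p-1)(1/2-\gamma)-2\gamma}}{\sigma S_0}\le\frac{C(T-t_1)^{(p-1)/4}}{\sigma S_0}=:\de .
\end{equation}
We can make $\de$ as small as we wish by taking $t_1$ close to $T$. By \eqref{SN}, we then have $\sigma\rho\le C\de\eta|N|\le\eta|N|/2$. Also $\sigma|x|\le\eta/4$. So \eqref{Deta} gives
\[
\eta|N\nu|\le\rho|D\eta|+\tfrac12\eta|N| .
\]
Let $|N'|^2=\sum_{k<n}|Ne_k|^2$. Since $|N|\le|N\nu|+|N'|$ and $\eta<1$, it follows that $\frac12\eta|N|\le\rho|D\eta|+|N'|$. Using \eqref{SN} and \eqref{small}, we find
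\[
\mathcal G\ge c(1-\eta)\rho^{p-3}\big(|N'|^2+\rho^2|D\eta|^2\big)\ge c(1-\eta)\frac{\eta^2S^2}{\rho^{p-1}}\ge\frac c\de\,\sigma(1-\eta)S .
\]
For small $\de$ this contradicts \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemma \ref{rate} gives the bounds for $h$ and $r$. If $n=1$, then $d=2r$ and the proof is complete.

Let $n\ge2$. The principal curvatures of $\partial\Om_t$ are eigenvalues of $N$, so they are at least $\ep(t)/2$ for $t\ge t_1$. By Blaschke's rolling theorem, $\overline{\Om_t}$ is an intersection of balls of radius $2/\ep$. A ball of radius $R$ that contains two points at distance $d$ also contains the ball of radius $d^2/(8R)$ about their midpoint. Hence
\begin{equation}\label{diam}
d(t)^2\le\frac{16\,r(t)}{\ep(t)}\le\frac{C\sqrt\tau}{\ep(t)} .
\end{equation}
Here and below the constants may depend on $f_0$.

Choose $\sigma$ in Lemma \ref{curvature} so small that $C_1\sigma\ell(T/2)\le1/4$. Then $\ep(t)\ge c\tau^{1/4}$, and \eqref{diam} gives $d\le C\tau^{1/8}$. But then $\ell(s)/(T-s)$ is integrable up to $T$, so $\ep(t)$ has a positive lower bound. This is the curvature bound on $[t_1,T)$. On $[t_0,t_1]$ it follows from Lemma \ref{strict} and compactness. Using \eqref{diam} once more, we get $d\le C\tau^{1/4}$. In particular, $\Om_t$ shrinks to the origin.
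\end{proof}

\end{document}
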